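\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{qst}[pro]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmks}[pro]{Remarks}

\newcommand{\del}{\partial}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\title[Degeneration of Heegaard genus under surgery]{Degeneration of Heegaard genus under integral surgery on knots in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K10, 57K30}
\keywords{3-manifold, knots, Heegaard splittings, tunnel number, Dehn surgery}

\begin{document}

\begin{abstract}
We prove that for every integer $n$ there are hyperbolic knots $K\subset S^3$ whose $n$-surgery is a hyperbolic manifold of Heegaard genus arbitrarily smaller than the tunnel number of $K$. The ratio of the two can be made less than $\frac23+\varepsilon$. This answers a question raised by Baker, Gordon and Luecke in \cite{BGL}.
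\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$, let $E(K)$ be its exterior, and let $K(r)$ be the manifold obtained by surgery along a slope $r\in\mathbb Q$. We write $g(\cdot)$ for Heegaard genus and $t(K)=g(E(K))-1$ for tunnel number. A Heegaard surface for $E(K)$ is also one for $K(r)$, so $g(K(r))\le t(K)+1$. Lens space surgeries on torus knots show that $g(K(r))=t(K)$ can occur. By work of Moriah--Rubinstein \cite{MR} and Rieck--Sedgwick \cite{RS}, a hyperbolic knot has only finitely many slopes for which $g(K(r))<t(K)$. Baker, Gordon and Luecke \cite[Section~1]{BGL} obtained upper bounds for $t(K)$ in terms of $g(K(r))$ for many non-integral surgeries, and pointed out that no example of $g(K(r))<t(K)$ was known, for any knot and any non-trivial slope.

\begin{qst}\label{qst}
Is $g(K(r))\ge t(K)$ for every knot $K\subset S^3$ and every $r\in\mathbb Q$?
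\end{qst}

\noindent A positive answer would imply, for example, that every non-trivial knot with a lens space surgery has tunnel number one. We show that the answer is negative, and that the inequality cannot be repaired by subtracting a constant:

\begin{thm}\label{thm:main}
Let $n$ be an integer and let $\varepsilon>0$. Then there are hyperbolic knots $K\subset S^3$ of arbitrarily large tunnel number such that $K(n)$ is hyperbolic and
$$g(K(n))\ \le\ \left(\tfrac23+\varepsilon\right)\big(\rank\pi_1(E(K))-1\big)\ \le\ \left(\tfrac23+\varepsilon\right)t(K).$$
In particular, for each $n$ the difference $t(K)-g(K(n))$ is unbounded.
\end{thm}

\begin{rmks}\
\begin{enumerate}
\item The closest earlier examples that we know of are the following. Baker and Hoffman \cite{BH} found knots of tunnel number two with lens space surgeries; these knots lie in the Poincar\'e homology sphere. Baker, Gordon and Luecke \cite{BGL2} found integral surgeries on knots in $S^3$ whose dual knots have unbounded bridge number with respect to a fixed Heegaard surface. Large bridge number is necessary for a large drop in genus, but it is not sufficient.
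\item Since rank is at most genus, the theorem also shows that the rank of the fundamental group can drop arbitrarily under a non-trivial surgery on a knot in $S^3$.
\item The theorem says nothing about non-integral slopes. It also leaves open whether $t(K)$ is bounded by some function of $g(K(r))$.
\end{enumerate}
\end{rmks}

Our starting point is the work of Kobayashi and Rieck \cite{KR}, who show that when Heegaard genus degenerates under connected sum of m-small knots, the cause is a primitive meridian. The mechanism requires an annulus joining the two summands. Our plan is to keep two summands apart inside a knot exterior, and to let the surgery supply the annulus. A single primitive meridian saves only one handle, so we use many at once. This is done by matching a bridge sphere with a free tangle decomposition, an idea due to Morimoto \cite{Mo1,Mo2} (see also \cite{SW,LQ}).

Here is an outline. In Section~\ref{sec:links} we describe two link exteriors, of genus about $2k$ and $k$, whose union along a meridional annulus has genus about $2k$. In Sections~\ref{sec:band} and~\ref{sec:knots} we drill three arcs out of them, embed them disjointly in $S^3$, and take $K$ to be a band sum of the two meridians. The knot and the two meridians cobound a pair of pants, which the surgery caps off to an annulus. This way of producing an annulus goes back to Osoinach \cite{Os}. It follows that $g(K(n))$ is at most about $2k$.

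The main point is to choose the band so that $E(K)$ has genus nearly $3k$. The genus of each link exterior is detected by cohomology with twisted coefficients, but the first needs the meridian to act by $+1$ and the second needs it to act by $-1$. These requirements conflict in $K(n)$, where the two meridians are isotopic. The Band Sum Theorem (Theorem~\ref{thm:band}) provides a band for which $E(K)$ has a local system of large rank $d$ that meets both requirements on summands of rank $d-3$. It also gives what is needed for hyperbolicity. The two estimates are proved in Section~\ref{sec:bounds} and combined in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

All 3-manifolds are compact and orientable, and $N(\cdot)$ denotes a regular neighborhood. If a closed manifold is the union of $M_1$ and $M_2$ along a connected surface $F$, then amalgamating Heegaard splittings (see \cite[Lemma~2.7]{KR}) gives
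\begin{equation}\label{eq:amalg}
g(M_1\cup M_2)\le g(M_1)+g(M_2)-g(F).
\end{equation}

\begin{dfn}
Disjoint annuli in the boundary of a handlebody $G$ are \emph{jointly primitive} if there are disjoint meridian disks of $G$, one for each annulus, each meeting its own annulus in one spanning arc and missing the other annuli.
\end{dfn}

In that case $G$ is obtained from collars of the annuli by attaching 1-handles. Hence gluing $G$ to a handlebody along these annuli yields a handlebody. The annuli around the arcs of a trivial tangle are jointly primitive in the exterior of the tangle.

\begin{lem}\label{lem:two}
Let $Y$ be a 3-manifold with connected boundary, which a properly embedded surface with non-empty boundary cuts into two handlebodies $U_+$ and $U_-$. If $R=U_+\cap\del Y$ has $p$ components, then $g(Y)\le g(U_+)+g(\del Y)+p-1$.
\end{lem}

\begin{proof}
Attach a collar $\del Y\times[0,2]$ to $Y$ along $\del Y\times\{0\}$, and let $D$ consist of one disk in the interior of each component of $R$. Then $U_+\cup(D\times[0,1])\cup(\del Y\times[1,2])$ is a compression body of the stated genus. The surface $R\setminus\operatorname{int}D$ is obtained from a collar of $\del R$ by attaching bands. So the complement of this compression body is $U_-$ with 1-handles attached.
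\end{proof}

A connected 3-manifold with non-empty boundary, other than a ball, is \emph{excellent} if it is irreducible and $\del$-irreducible, and each properly embedded incompressible annulus or torus in it is boundary parallel. We use the following results.

\begin{thm}[Myers {\cite[Theorem 1.1 and Lemma 2.1]{My}}]\label{thm:myers}
Let $M$ be a connected 3-manifold.
\begin{enumerate}
\item A non-empty union of properly embedded arcs that meets each sphere component of $\del M$ in at least four points is homotopic rel endpoints to one with excellent exterior.
\item Let $F\subset M$ be a properly embedded two-sided surface whose components have negative Euler characteristic, and let $M'$ be $M$ cut open along $F$. Suppose that each component of $M'$ is excellent, and that the two copies of $F$ and their complement in $\del M'$ are incompressible. Then $M$ is excellent.
\end{enumerate}
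\end{thm}

An \emph{augmenting circle} for a link diagram is the boundary of a disk that is perpendicular to the projection plane and meets the link twice, such that the circle meets the plane in two distinct non-adjacent faces.

\begin{thm}[Adams \cite{Ad}, with Menasco \cite{Me}]\label{thm:adams}
Suppose that a link, other than a $(2,q)$-torus link, has a connected, reduced, prime alternating diagram. Then its union with pairwise non-isotopic augmenting circles, bounding disjoint such disks, is hyperbolic.
\end{thm}

We also use Thurston's hyperbolization theorem for Haken manifolds and his hyperbolic Dehn filling theorem \cite{Th}.

\smallskip\noindent{\bf Local systems.}
A \emph{local system} will always have fiber $\F^d$, where $\F$ is the field with three elements; $d$ is its rank. Local systems on two manifolds can be glued along a common surface if their holonomies are conjugate on each component of that surface. A 1-cocycle on a group is determined by its values on generators. Hence for a local system $\LL$ of rank $d$ on a connected manifold $X$,
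\begin{equation}\label{eq:rank}
\dim H^1(X;\LL)\le d\cdot\rank\pi_1(X).
\end{equation}
If all meridians of a link act on $\F$ by $-1$, then the Wirtinger presentation identifies the 1-cocycles on the link group with the Fox 3-colorings of the link. The coboundaries form a subspace of dimension one.

\section{Two link exteriors}\label{sec:links}

Let $k\ge4$ be even. We use the radial coordinate $r$, both in the projection plane and in $\mathbb R^3\subset S^3$.

Let $J_0$ be the alternating pretzel knot $P(6,3,\dots,3)$ with $k$ columns. Draw it in an annulus, with radial columns numbered $0,\dots,k-1$, where column $0$ has six crossings. Columns $j-1$ and $j$ (mod $k$) are joined by an inner edge $e_j$ and an outer edge $o_j$. With respect to $r$ this is a $k$-bridge presentation, whose minima are the $e_j$ and whose maxima are the $o_j$. The edges $e_1,o_2,e_3$ are consecutive extrema along the knot. Let $\alpha_0$ be an arc in the innermost face that joins $e_1$ to $e_3$.

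Next we define a three component link $\Lambda=J_+\cup L\cup J_-$. Take two copies $J_+$ and $J_-$ of the projection of $J_0$, in the annuli $4\le r\le5$ and $1\le r\le2$. Let $L$ be a simple closed curve that zigzags around the circle $r=3$, with $k$ outward fingers alternating with $k$ inward fingers. One outward finger is pushed across each inner edge of $J_+$, and one inward finger is pushed across each outer edge of $J_-$. Each finger creates a bigon. Choose the crossings so that the whole diagram alternates.

Then each finger forms a clasp, each of $J_\pm$ is $J_0$ or its mirror image, and $L$ is a trivial knot. The sphere $r=3$ separates $J_+$ from $J_-$. Since $k$ is even, all linking numbers of $\Lambda$ are even. Choose an outward finger and an adjacent inward finger, and let $\alpha_\pm$ be the arcs across their bigons, joining $L$ to $J_\pm$.

Both diagrams are connected, reduced and prime, because each edge lies between two distinct faces and no two faces share more than one edge. For $\Lambda$ this is seen as follows. The two edges of any bigon lie on different faces. Each of the two $k$-gons meets each neighboring face between two columns once. Each of the $2k$ pentagons along $L$ meets two different pentagons, two different faces between columns, and one bigon. Two faces between columns never share an edge. The check for $J_0$ is contained in this one.

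\begin{lem}\label{lem:color}
The space of Fox 3-colorings of each of $J_0$, $J_+$, $J_-$ has dimension $k$.
\end{lem}

\begin{proof}
The number of crossings in each column is divisible by three, so the pair of colors at its outer end equals the pair at its inner end. Thus the $k$ inner edges can be colored freely, and their colors determine the coloring.
\end{proof}

In particular, neither $J_0$ nor $\Lambda$ has bridge number at most two.

Each of the arcs $\alpha_+,\alpha_-,\alpha_0$ has a ball neighborhood that meets the link in a trivial 2-string tangle. Let $A_1^\circ$ be $E(\Lambda)$ with the first two balls removed, and let $A_2^\circ$ be $E(J_0)$ with the third removed. These are the exteriors of the graphs $\Lambda\cup\alpha_+\cup\alpha_-$ and $J_0\cup\alpha_0$.

By Theorem~\ref{thm:myers}(1), the exterior of a trivial 2-string tangle contains an arc joining the two strings whose exterior $P$ is excellent. Fix one such arc, and let $\alpha_+^*,\alpha_-^*,\alpha_0^*$ be its copies in the three balls. Let $A_1$ and $A_2$ be the exteriors of $\Lambda\cup\alpha^*_+\cup\alpha^*_-$ and $J_0\cup\alpha^*_0$. Thus $A_i$ is obtained from $A_i^\circ$ by attaching copies of $P$ along four-holed spheres. The surfaces $\del A_1$ and $\del A_2$ are connected, of genus three and two.

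The sphere $r=3$ cuts $\del N(L)$ into $2k$ meridional annuli. A bridge sphere for $J_0$, chosen just outside the inner edges, does the same to $\del N(J_0)$. In each case the balls meet only annuli that lie among some four consecutive ones. The union of the other $2k-4$ annuli is an annulus in $\del A_i^\circ\cap\del A_i$, which we call the \emph{port}.

\begin{pro}\label{pro:sum}
Let $Y^\circ$ be obtained from $A_1^\circ$ and $A_2^\circ$ by identifying their ports. Then $\del Y^\circ$ is connected of genus four, and $g(Y^\circ)\le2k+8$.
\end{pro}

\begin{proof}
The first assertion holds because the ports are non-separating.

The sphere $r=3$ cuts $A_1^\circ$ into two pieces $H_+$ and $H_-$. We claim that they are handlebodies of genus $k+1$. Consider the ball $r\le3$ together with the $k$ outward fingers of $L$. This is a spine of the exterior of the inner trivial tangle of $J_+$, since each finger is a standard loop around one arc of that tangle. The rest of that exterior is a collar of its boundary, and $\alpha_+$ is a fiber of the collar. It follows that $H_+$ is the union of (once-punctured $\del N(J_+)$)$\times[0,1]$ and the exterior of the outer trivial tangle of $J_+$, glued along $k$ annuli that are jointly primitive in the latter. So $H_+$ is a handlebody, and $\chi(H_+)=-1+(1-k)=-k$. The same argument applies to $H_-$.

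The bridge sphere cuts $A_2^\circ$ into two pieces. One is the exterior of a trivial tangle, a handlebody of genus $k$. The other is the exterior in a ball of the planar forest $\alpha_0\cup e_1\cup\dots\cup e_k$, a handlebody of genus $k+1$. In each piece the $k-2$ annuli that belong to the port are jointly primitive; in the second piece the required disks lie in the projection plane.

After an isotopy, the identification of the ports matches their subdivisions into $2k-4$ annuli. These annuli lie alternately on the two sides of the respective spheres. Hence the pieces of $A_2^\circ$ can be labeled $G_\pm$ so that $G_\pm$ is glued only to $H_\pm$. Then $U_\pm=H_\pm\cup G_\pm$ are handlebodies. They have $\chi(U_\pm)\ge-2k$, and so genus at most $2k+1$. The surface $U_+\cap\del Y^\circ$ has at most four components, and Lemma~\ref{lem:two} gives $g(Y^\circ)\le(2k+1)+4+3$.
\end{proof}

\begin{pro}\label{pro:simple}
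Each $A_i$ is irreducible and $\del$-irreducible and contains no incompressible torus. Every incompressible annulus in $A_i$ with boundary in the port is parallel into the port.
\end{pro}

\begin{proof}
The exterior of a connected graph in $S^3$ is irreducible. Inside each of the three balls, add an augmenting circle that goes around the two strings and whose disk contains the corresponding arc $\alpha_\pm$ or $\alpha_0$. Let $\widehat A_i\supset A_i^\circ$ be the exterior of the augmented link. It is hyperbolic by Theorem~\ref{thm:adams}. Let $S$ be one of the four-holed spheres.

We claim that $S$ is incompressible in $\widehat A_i$. A compressing disk would separate the two strings on its side of $S$. Inside the ball this is impossible, because the circle is homologically non-trivial in the complement of each string. Outside the ball, compression would give two spheres that each meet the augmented link twice. That link is prime, so each sphere would bound a ball meeting the link in an unknotted arc, on the side away from the circle. The outer tangle would then be rational, and $J_0$ or $\Lambda$ would have bridge number at most two. This proves the claim. Since $\del\widehat A_i$ consists of tori, $S$ is also $\del$-incompressible (see \cite[Lemma~2.1]{KR}).

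Thus $S$ is incompressible and $\del$-incompressible in $A_i^\circ$. The same holds in $P$, since $P$ is $\del$-irreducible. An innermost circle and outermost arc argument now moves any compressing disk for $\del A_i$ off the four-holed spheres. It cannot lie in $P$. It cannot lie in $A_i^\circ$ either, since its boundary would be a meridian of the link. So $A_i$ is $\del$-irreducible.

Let $T$ be an incompressible torus, or an incompressible annulus with boundary in the port, that meets the four-holed spheres minimally. A component of $T\cap P$ would be a boundary parallel annulus. Since $\del P\setminus S$ is a four-holed sphere, it would be parallel into $S$, contrary to minimality. So $T\subset A_i^\circ$. Then $T$ is incompressible in $\widehat A_i$, and hence boundary parallel there. The product region has abelian fundamental group, so it contains no four-holed sphere $S$, and therefore lies in $A_i^\circ$. As no boundary torus of $\widehat A_i$ is contained in $A_i^\circ$, the surface $T$ is an annulus parallel into the port.
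\end{proof}

\section{The band sum theorem}\label{sec:band}

Fix $n\in\mathbb Z$ and an integer $d\ge6$ with $d\equiv2\pmod4$. Nothing in this section depends on $k$.

Let $\Gamma\subset GL_d(\F)$ be the group of signed permutation matrices with an even number of minus signs. It is generated by the conjugates of the permutation matrix $s=(1\,2)$. Set
$$y=\diag(-1,1,-1,1,1,\dots,1),\qquad z=\diag(1,1,-1,-1,\dots,-1),$$
where $y$ has exactly two minus signs, and let $x=(zs^n)^{-1}y$. Both $x$ and $y$ preserve the decomposition $\F^3\oplus\F^{d-3}$, and
\begin{equation}\label{eq:blocks}
y=+1\quad\text{and}\quad x=-1\qquad\text{on }\F^{d-3}.
\end{equation}

The next lemma is of the type proved by Johnson and Livingston \cite{JL}. We give a direct proof.

\begin{lem}\label{lem:rep}
There are a knot $K_0\subset S^3$ and an epimorphism $\rho:\pi_1(E(K_0))\to\Gamma$ that sends the meridian to $s$ and the preferred longitude to $z$.
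\end{lem}

\begin{proof}
Let $u\in\Gamma$ be the diagonal matrix with $-1$ in positions $3,5,\dots,d-1$, and let $v=(3\,4)(5\,6)\cdots(d-1\ d)$. Both commute with $s$, and $[u,v]=z$. So if $F$ is a once-punctured torus, there is a homomorphism $\pi_1(F\times S^1)\to\Gamma$ that sends $S^1$ to $s$ and $\del F$ to $z$. Fill $F\times S^1$ along the slope $S^1$, and let $K_0$ be the core of the filling. Take connected sums with copies of $S^1\times S^2$ to make the homomorphism surjective.

The resulting closed manifold contains a framed link, disjoint from $K_0$, whose surgery is $S^3$. Passing a component of this link across $K_0$ multiplies its image in $\Gamma$ by a conjugate of $s$, and by surjectivity we may choose any conjugate. So after an isotopy of the framed link in the closed manifold, all its components have trivial image. The homomorphism then extends over the surgery, and remains surjective. Now $K_0\subset S^3$, and its preferred longitude maps to $zs^j$ for some $j$. This element has determinant one, because the longitude is a product of commutators. Hence $j$ is even.
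\end{proof}

Let $\gamma\subset\del N(K_0)$ be a based curve of slope $n$, so that $\rho(\gamma)=zs^n$. Choose a knot $\lambda_2\subset E(K_0)$, joined to the base point by an arc, with $\rho(\lambda_2)=x$. After changing crossings of $\lambda_2$ with itself we may assume that it is trivial in $S^3$. Take an annulus from $K_0$ to $\gamma$ and a thin annulus from $\lambda_2$ to its preferred longitude, and join them by a strip along the arc. This gives a pair of pants $\Pi_0$ with
$$\del\Pi_0=K_0\cup\lambda_1\cup\lambda_2.$$
After adding a half twist to the strip if necessary, $\lambda_1$ represents $\gamma\lambda_2$, and so $\rho(\lambda_1)=y$.

Let $Z$ be the exterior of $\lambda_1\cup\lambda_2$ in $S^3$. Let $T_1,T_2$ be its boundary tori, with meridians $m_1,m_2$. From now on $\lambda_i$ denotes the curve $\Pi_0\cap T_i$, and $\Pi_0$ is replaced by $\Pi_0\cap Z$. Let $B_0$ be the boundary connected sum of $Z$ with two solid tori, both attached to $T_1\setminus\lambda_1$. Let $B$ be obtained from $B_0$ by attaching a 1-handle with both feet in $T_2\setminus\lambda_2$. The components of $\del B$ have genus three and two.

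\begin{dfn}
A \emph{band sum} in $B_0$ or $B$ is a knot $K$ in the interior, together with a pair of pants $\Pi$ that meets the boundary in $\lambda_1\cup\lambda_2$ and has $\del\Pi=K\cup\lambda_1\cup\lambda_2$. We require that $\Pi$ and $\Pi_0$ can be oriented so as to induce the same orientation on $\lambda_1\cup\lambda_2$.
\end{dfn}

The surface $\Pi$ consists of collars of $\lambda_1$ and $\lambda_2$, joined by a band. We write $c$ for a small loop that encircles this band.

\begin{lem}\label{lem:pattern}
There are a band sum $K_0\subset B_0$ and a local system $\LL_0$ of rank $d$ on its exterior with the following properties.
\begin{enumerate}
\item On the genus three component of $\del B_0$ the holonomy is abelian. It sends $\lambda_1$ to $y$, the meridians of the two solid tori to $-I$, and $m_1$ and a longitude of each solid torus to $I$.
\item On $T_2$ the holonomy sends $\lambda_2$ to $x$ and $m_2$ to $I$.
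\item The holonomy of $c$ has order two.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $K_0\subset Z$ and the local system given by $\rho$. The loop $c$ is the product of the meridians of $K_0$ on the two edges of the band, one of them inverted. The arc of $K_0$ that leads from one edge to the other runs once along $\lambda_2$. Thus $\rho(c)$ is conjugate to $[s,x]^{\pm1}$. Since $zs^n$ commutes with $s$, it is conjugate to
$$[s,y]=\diag(-1,-1,1,\dots,1).$$
This proves (3). As $d$ is even, it also shows that $-I$ is a product of conjugates of $\rho(c)$ in $\Gamma$.

The surface $\Pi_0$ can be shrunk, keeping $K_0$ fixed, into a small neighborhood of the graph formed by $K_0$, $\lambda_2$ and an arc. Hence every element of $\Gamma$ is the image of a loop in $Z\setminus\Pi_0$. Take small disks bounded by parallel copies of $c$ and join them by thin strips in $Z\setminus\Pi_0$ that follow suitable loops. In this way we obtain two disjoint disks in $Z$ whose boundaries $O_+$ and $O_-$ miss $\Pi_0$ and have holonomy $-I$.

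Join $O_+$ and $O_-$ to $T_1$ by disjoint arcs that miss $\Pi_0$ and the interiors of the two disks. Remove from $Z$ a neighborhood of $O_+\cup O_-$ and of these arcs. The result is a copy of $B_0$, in which the two disks are meridian disks of the solid tori. As longitudes of the solid tori we take small loops around $O_\pm$. These loops, as well as $m_1$ and $m_2$, are trivial in $E(K_0)$. The holonomy on the genus three surface is generated by $y$ and the central element $-I$. This proves (1) and (2).
\end{proof}

Let $(K,\Pi)$ be a band sum in $B$. Surgery on $K$ along the slope of $\Pi$ caps $\Pi$ off to an annulus $\widehat\Pi$ with boundary $\lambda_1\cup\lambda_2$. Let $C(K)$ be the surgered manifold cut open along $\widehat\Pi$. It is connected, since $\lambda_1$ is non-separating in $\del B$.

\begin{thm}[The Band Sum Theorem]\label{thm:band}
There is a band sum $K\subset B$ such that:
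\begin{enumerate}
\item The exterior of $K$ in $B$ is excellent.
\item The manifold $C(K)$ is excellent.
\item For every extension of $\LL_0$ to the exterior of $K_0$ in $B$, the exterior of $K$ in $B$ has a local system with the same restriction to $\del B$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $b_0$ be the core of the band of $K_0$, extended to an arc from $\lambda_1$ to $\lambda_2$. The exterior $W_0$ of $\Pi_0$ in $B$ is homeomorphic to the exterior of $b_0$. Its boundary consists of the two components of $\del B$, joined by a tube with core curve $c$.

\smallskip\noindent{\bf Step 1: changing the core of the band.}
Take a short arc on the tube, parallel to $b_0$, and push its interior into $W_0$. By Theorem~\ref{thm:myers}(1) it is homotopic rel endpoints to an arc $a$ with excellent exterior in $W_0$. A ball neighborhood of $a$ meets $b_0$ in a trivial 2-string tangle. Replace this tangle by one with excellent exterior that joins the same pairs of endpoints. This turns $b_0$ into an arc $b$, whose exterior $W$ is excellent by Theorem~\ref{thm:myers}(2).

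Let $(K,\Pi)$ be any band sum obtained by rerouting the band along $b$. The exterior of $K$, cut open along $\Pi$, is $W$. The boundary curves of the two copies of $\Pi$ are non-separating in $\del W$. So Theorem~\ref{thm:myers}(2) gives (1), however many full twists we put in the band.

\smallskip\noindent{\bf Step 2: transferring the local system.}
Since $a$ is homotopic into the tube, the oriented meridians of the two strings of the old tangle are equal in $\pi_1(W_0)$. Hence on the old tangle exterior, the holonomy of any local system on $W_0$ factors through the homomorphism to $\mathbb Z$ that sends both meridians to $1$. Use the corresponding homomorphism on the new tangle exterior. The two agree on the four-holed sphere, so we obtain a local system on $W$.

The holonomy along a longitude of each new string differs from the old one by a power of the meridian, and the exponent does not depend on the local system. Choose the twisting of the band along the two new strings so that these exponents are zero. Then the identification of $N(\Pi_0)$ with $N(\Pi)$ matches the local systems on $\del W_0$ and $\del W$. We can therefore use the original local system on $N(\Pi)\setminus K$. This gives (3). By Lemma~\ref{lem:pattern}(3), property (3) persists when we add an even number of full twists to the band.

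\smallskip\noindent{\bf Step 3: twisting the band.}
Let $R=\del W$, and let $\kappa\subset R$ be the curve parallel to $K$ with the slope of $\Pi$. Then $C(K)$ is $W$ with a 2-handle attached along $\kappa$. We write $C(K)=W\cup_RV$, where $V$ is the compression body obtained from $R\times[0,1]$ by attaching that 2-handle. The curve $c$ separates $R$, and it cuts $\kappa$ into two non-separating arcs. So $c$ cannot be isotoped off $\kappa$. Adding $q$ full twists to the band changes $C(K)$ by $\pm1/q$ surgery on $c$. Let $C'$ be the exterior of $c$ in $C(K)$. It is the union of $W$ and $V$ along $R_c=R\setminus\operatorname{int}N(c)$.

As $V$ has a single 2-handle, the boundary of a meridian disk of $V$ either is isotopic to $\kappa$ or bounds a once-punctured torus that contains $\kappa$. An essential separating curve in a once-punctured torus is peripheral. It follows that $c$ meets every meridian disk of $V$. So $R_c$ is incompressible in $C'$, the manifold $C'$ is irreducible, and $\del_-V$ is incompressible in it.

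An essential annulus in a compression body is disjoint from some meridian disk. Hence an incompressible annulus in $V$ with a boundary curve parallel to $c$ is boundary parallel. Now let $T\subset C'$ be an incompressible torus, or an incompressible annulus with boundary in $\del_-V$, that meets $R_c$ minimally. If $T$ misses $R_c$, then it is an annulus in $V$ that is parallel into $\del_-V$. Otherwise each component of $T\cap W$ is an annulus parallel into $R$, and by minimality it is parallel across $N(c)$. All curves of $T\cap R_c$ are then parallel to $c$, so the components of $T\cap V$ are also parallel across $N(c)$. Thus $T$ is parallel to $\del N(c)$.

It follows that the double of $C'$ along $\del_-V$ is irreducible and atoroidal. It has torus boundary and contains a closed incompressible surface of genus four, so it is not Seifert fibered. Hence it is hyperbolic. By the hyperbolic Dehn filling theorem, the double of $C(K)$ becomes hyperbolic after we add a sufficiently large even number of full twists. Then $C(K)$ is excellent, which is (2).
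\end{proof}

\section{The knots}\label{sec:knots}

We now embed $B$ in $S^3$ with complement $A_1\sqcup A_2$.

Glue the solid torus $E(L)$ to $T_1$, sending the meridian of $L$ to $\lambda_1$ and the preferred longitude of $L$ to $m_1$. Since $m_1$ now bounds a disk, the result is the exterior of the trivial knot $\lambda_2$. This is a solid torus in which the curve $\lambda_2\subset T_2$ bounds a disk. Glue $E(J_0)$ to $T_2$, sending the meridian to $\lambda_2$ and the preferred longitude to $m_2$. We obtain
$$S^3=E(L)\cup_{T_1}Z\cup_{T_2}E(J_0).$$
We orient this sphere compatibly with $Z$, and arrange that $\lambda_1$ and $\lambda_2$ are the cores of the ports. The submanifold
$$Z\cup N(J_+\cup\alpha_+^*)\cup N(J_-\cup\alpha_-^*)$$
is a copy of $B_0$. In identifying them we match the preferred longitudes of $J_\pm$ with the longitudes in Lemma~\ref{lem:pattern}. Adding $N(\alpha_0^*)$ gives a copy of $B$, whose complement is $A_1\sqcup A_2$.

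Let $B^\circ\supset B$ be the complement of $A_1^\circ\sqcup A_2^\circ$. It is assembled from $Z$, two solid tori and three trivial tangle exteriors, glued along meridional annuli. Together with its submanifold $B$ and the curves just named, it is determined by the local pictures near the three balls, and these do not depend on $k$. We may therefore make the identifications in the same way for all $k$. Let $K_k\subset S^3$ be the image of the knot $K$ of Theorem~\ref{thm:band}. Then the triple $(B^\circ,K_k,\Pi)$ is independent of $k$.

\begin{lem}\label{lem:slope}
The surface $\Pi$ has slope $n$ on $K_k$.
\end{lem}

\begin{proof}
Let primes denote push-offs normal to $\Pi$, and orient all curves as $\del\Pi$. The slope is
$$\operatorname{lk}(K_k,K_k')=\operatorname{lk}(\lambda_1+\lambda_2,\ \lambda_1'+\lambda_2').$$
We have replaced the two solid tori complementary to $Z$ by homology solid tori in which $m_1$ and $m_2$ are still null-homologous. This does not change linking numbers of curves in $Z$. So the slope equals that of $\Pi_0$ on the original knot $K_0$, which is $n$.
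\end{proof}

Consequently $K_k(n)$ contains the annulus $\widehat\Pi$, and a neighborhood of $\widehat\Pi$ joins the two ports.

\begin{pro}\label{pro:hyp}
Both $E(K_k)$ and $K_k(n)$ are hyperbolic.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:simple} and Theorem~\ref{thm:band}(1), the surface $\del B$ is incompressible in $E(K_k)$. The exterior of $K$ in $B$ has no essential annulus, so an incompressible torus can be isotoped off $\del B$. It cannot lie in $A_1\cup A_2$, and therefore it is parallel to $\del N(K_k)$. Since $E(K_k)$ contains a closed incompressible surface of genus two, it is not Seifert fibered. Hence it is hyperbolic.

Let $Y=A_1\cup N(\widehat\Pi)\cup A_2$, so that $K_k(n)=Y\cup C(K)$. By Proposition~\ref{pro:simple}, $Y$ is irreducible and $\del$-irreducible. By the same proposition an incompressible torus in $Y$ could be isotoped off the ports, so there is no such torus. Since $C(K)$ is excellent, $K_k(n)$ is Haken and contains no incompressible torus. It is not Seifert fibered, for otherwise $\del Y$ would be horizontal and $C(K)$ would be an $I$-bundle. Hence it is hyperbolic.
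\end{proof}

\section{Numerical bounds}\label{sec:bounds}

\begin{pro}\label{pro:upper}
There is a constant $c_0$, depending only on $n$ and $d$, such that $g(K_k(n))\le2k+c_0$.
\end{pro}

\begin{proof}
The manifold $K_k(n)$ contains $Y^\circ=A_1^\circ\cup N(\widehat\Pi)\cup A_2^\circ$, which is as in Proposition~\ref{pro:sum}. The complement $C^\circ$ of $Y^\circ$ is obtained from $B^\circ$ by surgery on $K_k$, followed by cutting along $\widehat\Pi$. So $C^\circ$ does not depend on $k$. By \eqref{eq:amalg} we have $g(K_k(n))\le(2k+8)+g(C^\circ)-4$.
\end{proof}

\begin{pro}\label{pro:lower}
$\displaystyle\rank\pi_1(E(K_k))\ge\left(1-\frac3d\right)(3k-2)-10$.
\end{pro}

\begin{proof}
Give $E(\Lambda)$ the local system with abelian holonomy that sends the meridian of $L$ to $y$ and the meridians of $J_\pm$ to $-I$, and restrict it to $A_1$. These matrices have order two and the linking numbers of $\Lambda$ are even, so all preferred longitudes have trivial holonomy. Give $E(J_0)$ the local system with abelian holonomy that sends $\lambda_2$ to $x$. By Lemma~\ref{lem:pattern}, these two local systems glue to $\LL_0$ along $\del B_0$.

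The result restricts to an extension of $\LL_0$ over the exterior of $K_0$ in $B$. Replace that extension using Theorem~\ref{thm:band}(3). We obtain a local system $\LL$ of rank $d$ on $E(K_k)$, with the holonomy just described on $A_1$ and $A_2$.

By \eqref{eq:blocks}, the restriction of $\LL$ to $A_1$ has $d-3$ direct summands of rank one on which the meridian of $L$ acts trivially and the meridians of $J_\pm$ act by $-1$. Each is pulled back under the epimorphism from $\pi_1(A_1)$ to the group of the split link $J_+\cup J_-$. By Lemma~\ref{lem:color}, each has a space of cocycles of dimension at least $2k$, and so has $\dim H^1\ge2k-1$.

Similarly, the restriction of $\LL$ to $A_2$ has $d-3$ direct summands of rank one on which the meridian of $J_0$ acts by $-1$. Each of these has $\dim H^1\ge k-1$. Therefore
$$\dim H^1(A_1\sqcup A_2;\LL)\ge(d-3)(3k-2).$$
By the Mayer--Vietoris sequence, a class in this space that vanishes on $\del B$ extends over $E(K_k)$. The components of $\del B$ have genus three and two, so $\dim H^1(\del B;\LL)\le10d$ by \eqref{eq:rank}. Hence
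$$\dim H^1(E(K_k);\LL)\ge(d-3)(3k-2)-10d.$$
Applying \eqref{eq:rank} to $E(K_k)$ finishes the proof.
\end{proof}

\section{Degeneration under integral surgery}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $n$ and $\varepsilon$, choose $d\ge6$ with $d\equiv2\pmod4$ so large that
$$\frac{2}{3(1-3/d)}<\frac23+\varepsilon.$$
Consider the knots $K_k$ of Section~\ref{sec:knots}, for even $k\ge4$. By Proposition~\ref{pro:hyp}, they and their $n$-surgeries are hyperbolic. The handlebody in a Heegaard splitting of a knot exterior carries its fundamental group, so $t(K_k)\ge\rank\pi_1(E(K_k))-1$. By Proposition~\ref{pro:lower} this tends to infinity with $k$. Propositions~\ref{pro:upper} and~\ref{pro:lower} give
$$\limsup_{k\to\infty}\ \frac{g(K_k(n))}{\rank\pi_1(E(K_k))-1}\ \le\ \frac{2}{3(1-3/d)}\ <\ \frac23+\varepsilon.$$
Thus $K_k$ has the required properties for all sufficiently large $k$. Taking $\varepsilon<\frac13$ shows that $t(K)-g(K(n))$ is unbounded.
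\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} C. C. Adams, \emph{Augmented alternating link complements are hyperbolic}, in: Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. 112 (1986), 115--130.

\bibitem{BGL} K. L. Baker, C. Gordon and J. Luecke, \emph{Bridge number, Heegaard genus and non-integral Dehn surgery}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1202.0263.\bibitem{BGL2} K. L. Baker, C. Gordon and J. Luecke, \emph{Bridge number and integral Dehn surgery}, Algebr. Geom. Topol. 16 (2016), 1--40.

\bibitem{BH} K. L. Baker, with an appendix by N. R. Hoffman, \emph{The Poincar\'e homology sphere, lens space surgeries, and some knots with tunnel number two}, Pacific J. Math. 305 (2020).

\bibitem{JL} D. Johnson and C. Livingston, \emph{Peripherally specified homomorphs of knot groups}, Trans. Amer. Math. Soc. 311 (1989), 135--146.

\bibitem{KR} T. Kobayashi and Y. Rieck, \emph{Heegaard genus of the connected sum of m-small knots}, Comm. Anal. Geom. 14 (2006), 1037--1077.

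\bibitem{LQ} T. Li and R. Qiu, \emph{On the degeneration of tunnel numbers under a connected sum}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{MR} Y. Moriah and H. Rubinstein, \emph{Heegaard structures of negatively curved 3-manifolds}, Comm. Anal. Geom. 5 (1997), 375--412.

\bibitem{Mo1} K. Morimoto, \emph{There are knots whose tunnel numbers go down under connected sum}, Proc. Amer. Math. Soc. 123 (1995), 3527--3532.

\bibitem{Mo2} K. Morimoto, \emph{On the degeneration ratio of tunnel numbers and free tangle decompositions of knots}, in: Workshop on Heegaard Splittings, Geom. Topol. Monogr. 12 (2007).

\bibitem{My} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993), 115--127.

\bibitem{Os} J. K. Osoinach, Jr., \emph{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology 45 (2006), 725--733.

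\bibitem{RS} Y. Rieck and E. Sedgwick, \emph{Persistence of Heegaard structures under Dehn filling}, Topology Appl. 109 (2001), 41--53.

\bibitem{SW} J. Schultens and R. Weidmann, \emph{Destabilizing amalgamated Heegaard splittings}, in: Workshop on Heegaard Splittings, Geom. Topol. Monogr. 12 (2007).

\bibitem{Th} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\end{thebibliography}

\end{document}
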